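\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\gab}{\mathsf{GAB}}
\newcommand{\sgab}{\mathsf{GAB}^{+}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\UB}{\mathsf{UB}}
\newcommand{\FF}{\mathsf{F}}

\title{A Short Proof of the Group Access Bounds for Binary Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The group access bound (Chalermsook, Gupta, Jiamjitrak, Pareek and Yingchareonthawornchai, ICALP 2024) extends the access lemma for binary search trees (BSTs) to a hierarchy of intervals of keys. The main theorem about it says that, for suitable hierarchies, the bound is $O(\sqrt{\log n})$-competitive and comes within additive terms of the $k$-finger bound, the unified bound, and the unified bound with a time window.

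We give a short, self-contained proof of all four parts. It uses one formula for the weights, chosen so that the costs along a search path telescope. One deterministic hierarchy serves for the last three parts, and two of the additive terms become smaller. We also derive the accompanying simulation theorem, with a necessary correction to its statement, directly from the classical access lemma.
\end{abstract}

\section{Introduction}

The access lemma of Sleator and Tarjan~\cite{ST85} bounds the amortized cost of a search in a splay tree by $O(1+\log(W/w))$, where $w$ is the weight of the searched key and $W$ is the total weight. Chalermsook, Gupta, Jiamjitrak, Pareek and Yingchareonthawornchai~\cite{CGJ24} showed that a hierarchical version of this expression captures four further benchmarks. We recall them first. Throughout, $X=(x_1,\dots,x_m)\in[n]^m$ is an access sequence, $n\ge4$, and logarithms are binary.

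\paragraph{Competitiveness.}
Let $\opt(X)$ be the cost of the best offline BST on $X$. Tango trees~\cite{DHIP07} are $O(\log\log n)$-competitive with it. Recent preprints prove $o(\log n)$ ratios for Splay~\cite{CHH26} and Greedy~\cite{GPSW26,Lew26} as well.

\paragraph{$k$-Finger Bound.}
This bound~\cite{CGK18} is taken here, as in~\cite{CGJ24}, over an almost complete reference tree. This is a binary tree whose leaves are $1,\dots,n$ in order and have depths differing by at most one.

\begin{definition}
Start with $k$ fingers on arbitrary leaves. At time $t$ some finger walks to $x_t$ and pays the number of nodes on its path. The least possible total payment is $\FF^k(X)$.
\end{definition}

\paragraph{Unified Bound.}
Iacono's unified bound~\cite{Iac01} is small when most searches are near a recent search. Its windowed version~\cite{CGK18} looks back only $k$ steps. We use the forms given in~\cite{CGJ24}.

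\begin{definition}
$\UB(X)=\sum_{t=2}^m\log\min_{1\le s<t}\,(t-s+|x_t-x_s|+2)$. Restricting each minimum to $s\ge t-k$ gives $\UB^k(X)$.
\end{definition}

The Skip-Splay tree of Derryberry and Sleator~\cite{DS09} attains the unified bound up to an additive $O(m\log\log n)$. Van der Hoog, Rotenberg and Rutschmann~\cite{HRR26} recently removed this term for offline BSTs, and Cao, Qi and Wang~\cite{CQW26} removed it for online BSTs. These results bound the cost of a BST, whereas the theorem below bounds a quantity defined by weights.

\subsection{The Group Access Bounds}

A \emph{group access tree} $\T$ is a rooted tree whose nodes, called \emph{groups}, are nonempty intervals of keys. The root is $[n]$, the $\deg(p)$ children of a non-leaf group $p$ partition $p$, and the leaves are singletons. Let $\T(x)$ be the set of non-root nodes on the path from the root to the leaf $\{x\}$.

A \emph{weight family} gives each non-root group $g$ a weight $w_t(g)>0$ at each time $t$. It is \emph{locally bounded} if $w_{t+1}(g)\le w_t(g)$ whenever $x_t\notin g$. Let $W_t(p)$ be the total weight of the children of $p$. The edge from $p$ to its child $g$ costs
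\[
c_t(g)=\log\frac{W_t(p)}{w_t(g)} .
\]
The bound $\gab(\T,X)$ of~\cite{CGJ24} is the infimum of $\sum_t\sum_{g\in\T(x_t)}c_t(g)$ over locally bounded families.

Read literally, this definition has a loophole. Set $w_t(g)=\varepsilon^t$ if $x_t\in g$ and $w_t(g)=\varepsilon^{t+1}$ otherwise. This family is locally bounded, and its cost tends to $0$ with $\varepsilon$. The proofs in~\cite{CGJ24} do not use the loophole: they allow a constant for every edge, and Section~10 there assumes polynomially bounded weights. We build both conventions into the definition.

\begin{definition}
Fix any constant $C\ge1$. A family is \emph{admissible} if it is locally bounded and its weights lie in $[n^{-C},n^C]$. Let
\[
\sgab(\T,X)=\inf_{\text{admissible }w}\ \sum_{t=1}^m\ \sum_{g\in\T(x_t)}\bigl(1+c_t(g)\bigr).
\]
\end{definition}

Since $\gab\le\sgab$, an upper bound on $\sgab$ is the stronger statement.

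\subsection{Our Technical Results}

\begin{theorem}\label{thm:main}
There are explicit deterministic group access trees $\T_1$ and $\T_2$, depending only on $n$, such that for all $X$ and all $k\ge1$:
\begin{enumerate}
\item $\sgab(\T_1,X)=O(\sqrt{\log n})\cdot\opt(X)$.
\item $\sgab(\T_2,X)=O(\FF^k(X)+m\log k+m\log\log n)$.
\item $\sgab(\T_2,X)=O(\UB(X)+m\log\log n)$.
\item $\sgab(\T_2,X)=O(\UB^k(X)+m\log\log n)$.
\end{enumerate}
\end{theorem}

This contains the main theorem of~\cite[Theorem~1]{CGJ24}, item by item; see Table~\ref{tab:compare}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{In \cite{CGJ24}} & \textbf{Here (deterministic)}\\
\hline
Ratio to $\opt$ & $\sqrt{\log n}$ & $\sqrt{\log n}$\\
Term added to $\FF^k$ & $m\log k\log\log n$ (randomized) & $m\log k+m\log\log n$\\
Term added to $\UB$ & $m\log\log n$ & $m\log\log n$\\
Term added to $\UB^k$ & $m\log k\log\log n$ (randomized) & $m\log\log n$\\
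\hline
\end{tabular}
\caption{The two versions of the theorem, up to constant factors. In the middle column, $\log k$ is read as $1$ when $k=1$.}
\label{tab:compare}
\end{table}

The second theorem of~\cite{CGJ24} turns such bounds into BST algorithms.

\begin{theorem}[Simulation Theorem]\label{thm:sim}
Every group access tree $\T$ has an online BST algorithm that serves each $X$ at cost $O(\sgab(\T,X)+n\log n)$. This is $O(\sgab(\T,X))$ once $m\ge n\log n$. If $\T$ is drawn at random, independently of $X$, the bounds hold in expectation.
\end{theorem}

This theorem is stated in~\cite{CGJ24} for $\gab$. The loophole above makes that form false, and Remark~\ref{rem:unit} shows that bounding the weights alone does not repair it.

\subsection{Significance of our results}

The original proof of Theorem~\ref{thm:main} uses three kinds of trees, one of them built by recursive random partitioning, and three weight families. For the unified bound it imports two lemmas from the analysis of Skip-Splay~\cite{DS09}, whose core is an amortized induction over the levels. The difficulty is that a key last seen $a$ steps ago may cost about $\log a$ on each of $\log\log n$ levels, while the unified bound pays $\log a$ only once.

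Our weights remove this difficulty. They are mixtures of conditional probabilities, so the costs of the levels telescope for every single access (Lemma~\ref{lem:telescope}). A count of grid cells (Lemma~\ref{lem:cold}) then gives items~2--4 together. The proof of Theorem~\ref{thm:main} needs no induction over levels, no potential function and no outside result.

The original proof of Theorem~\ref{thm:sim} defines a variant of Greedy, verifies that its output is arborally satisfied, proves an access lemma for it, and converts it to a BST by~\cite{DHI09}. We use one splay tree per group instead, and so prove nothing about that variant of Greedy.

\paragraph{Ideas from earlier work.}
The tree $\T_1$ and the plan for item~1 are those of~\cite{CGJ24}. Lemma~\ref{lem:wilber} is Wilber's first bound~\cite{Wil89}, and we include a proof along his lines for trees of any degree. Doubly exponential block sizes, a random shift used only in the analysis, and nested splay trees all come from~\cite{DS09}. Lemma~\ref{lem:cold} is a variant of the comparison between locality scales and the unified bound in~\cite{CQW26}, proved there by charging along chains of searches. That paper also counts grid cells, for pattern avoidance, and uses $\UB\le\UB^k$ as we do. A concavity step like the one in Section~\ref{sec:finish} appears in~\cite{HRR26}. Exponential discounting and mixing over a parameter are standard in prediction and coding. What we add is their use as locally bounded weights, at time scales spaced according to the height of the tree.

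\subsection{Concluding Remarks}

As bounds on BSTs, the consequences of the two theorems do not improve on~\cite{DHIP07,CQW26}. Their use is that any algorithm shown to satisfy the group access bound for the one tree $\T_2$ inherits items~2--4, for all $k$ at once.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:weights} defines the weights. Sections~\ref{sec:sqrt}--\ref{sec:ub} prove the items of Theorem~\ref{thm:main} in order. Section~\ref{sec:sim} proves Theorem~\ref{thm:sim}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The BST model.}
We use the standard model~\cite{Wil89,DHI09}. An algorithm chooses an initial BST on $[n]$. In step $t$ it \emph{touches} a set of nodes that contains $x_t$ and is closed under taking ancestors. It rearranges these nodes into any BST and reattaches the untouched subtrees. The step costs the number of touched nodes, so $\opt(X)\ge m$.

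\paragraph{Blocks and switches.}
The \emph{blocks of length $B$} are the nonempty sets $\{jB+1,\dots,(j+1)B\}\cap[n]$ with $j$ an integer. A time $t$ is a \emph{visit} to a group $p$ if $x_t\in p$. A \emph{switch} at $p$ is a pair $s<t$ of consecutive visits to $p$ such that $x_s$ and $x_t$ lie in different children of $p$. We say that it \emph{ends} at $t$.

\section{Weights for the Group Access Bound}\label{sec:weights}

Let $\T$ be any group access tree, and let $h$ be its height. Let $\nu_0$ be a measure on $[n]$ that is positive on every key and has total mass at most $1$; each application will choose its own. For $s\ge1$, let $\nu_s$ be the unit mass at $x_s$. For each integer $r\ge0$ define a time scale and a measure,
\[
K_r=2^{hr},\qquad \mu^r_t=\sum_{s=0}^{t-1}\Bigl(1+\frac1{K_r}\Bigr)^{s}\nu_s .
\]
Informally, $\mu^r_t$ remembers the last $K_r$ accesses. A group $g$ with parent $p$ gets the weight
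\begin{equation}\label{eq:w}
w_t(g)=\frac1{\deg(p)}+\sum_{r\ge0}2^{-r}\,\frac{\mu^r_t(g)}{\mu^r_t(p)} .
\end{equation}

Summing over the children of $p$ gives $W_t(p)=3$, so all weights lie in $[1/n,3]$. If $x_t\notin g$, then from time $t$ to $t+1$ no numerator in~\eqref{eq:w} changes and no denominator decreases. Hence the family is admissible. The first term of~\eqref{eq:w} gives
\begin{equation}\label{eq:deg}
c_t(g)\le\log(3\deg(p)).
\end{equation}

The scales are spaced so that the price $r$ of the coefficient $2^{-r}$, paid on all $h$ levels, adds up to only $\log K_r$. This yields the key estimate.

\begin{lemma}\label{lem:telescope}
Let $0\le s<t$, and let $g$ be a group with $\nu_s(g)>0$. At time $t$, the edges from the root to $g$ have total cost at most
\[
4h+2+2\log(t-s)+\log\frac1{\nu_s(g)} .
\]
\end{lemma}

\begin{proof}
Take the least $r$ with $K_r\ge t-s$, and write $K=K_r$, $\mu=\mu^r_t$ and $q=1+1/K$. Keeping only the $r$-th summand of~\eqref{eq:w}, we see that an edge from $p$ to $p'$ costs at most $2+r+\log(\mu(p)/\mu(p'))$. There are at most $h$ edges and the logarithms telescope, so the total is at most
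\[
2h+\log K+\log\frac{\mu([n])}{\mu(g)} .
\]
We have $\mu([n])\le\sum_{j=0}^{t-1}q^j<Kq^t$ and $\mu(g)\ge q^s\nu_s(g)$. Since $q^{t-s}\le q^K<4$, the last ratio is at most $4K/\nu_s(g)$. Finally, $\log K\le h+\log(t-s)$ by the choice of $r$.
\end{proof}

\section{$O(\sqrt{\log n})$-competitiveness}\label{sec:sqrt}

This section proves item~1 of Theorem~\ref{thm:main}.

\subsubsection*{Group access tree}
Let $h=\lceil\sqrt{\log n}\,\rceil$. For $0\le i\le h$, the groups of $\T_1$ at height $i$ are the blocks of length $2^{hi}$. All degrees are at most $2^h$.

\subsubsection*{Weight function}
List the keys in order of first access, with the keys that are never accessed at the end. Use~\eqref{eq:w}, where $\nu_0$ gives mass $2^{-j}$ to the $j$-th key of the list.

\subsubsection*{Cost analysis}
Let $g\in\T_1(x_t)$ have parent $p$. If a switch at $p$ ends at $t$, then $c_t(g)\le h+2$ by~\eqref{eq:deg}. Otherwise there are two cases.
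\begin{itemize}
\item The previous visit $s$ to $p$ has $x_s\in g$. Then $\mu^0_t(g)\ge2^s$ and $\mu^0_t(p)\le1+2+\dots+2^s<2^{s+1}$.
\item Time $t$ is the first visit to $p$. Then $\mu^0_t=\nu_0$ on $p$, and $x_t$ precedes the other keys of $p$ in the list.
\end{itemize}
In both cases $w_t(g)\ge\mu^0_t(g)/\mu^0_t(p)\ge1/2$, so $c_t(g)<3$. If $S$ is the total number of switches, we get
\[
\sgab(\T_1,X)\le4hm+(h+2)S .
\]
As $m\le\opt(X)$, the next lemma completes the proof of item~1.

\begin{lemma}[Wilber's bound]\label{lem:wilber}
$S\le2\,\opt(X)$.
\end{lemma}

\begin{proof}
Fix an optimal execution, and let $\tau(p)$ be the number of steps that touch a key of the group $p$. Since $p$ is an interval, its shallowest key in a BST is an ancestor of all its other keys. A step that touches $p$ therefore touches the shallowest key of $p$ in both the old and the new tree, and any other step leaves the shallowest key of $p$ unchanged. So among the steps that touch $p$, any two successive ones touch a common key of $p$.

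It follows that for each switch $s<t$ at $p$, some step in $[s,t]$ touches at least two children of $p$. There are at most $\sum_{g\text{ child of }p}\tau(g)-\tau(p)$ steps of this kind, and each lies in at most two of the intervals $[s,t]$. Summed over all non-leaf groups $p$, these differences telescope to $\sum_{x}\tau(\{x\})-\tau([n])=\opt(X)-m$.
\end{proof}

\section{The $k$-finger bound}\label{sec:finger}

We prove one proposition that implies items~2--4. Fix a nonempty set $F$ of at most $k$ keys. Draw a point $(f,0)$ for each $f\in F$ and a point $(x_t,t)$ for each access. Link each access $(x_t,t)$ to an $\ell_1$-nearest point of earlier time, and let $d_t\ge1$ be the $\ell_1$-length of this link.

\subsubsection*{Group access tree}
Let $h=\lceil\log\log n\rceil$ and $B_i=2^{2^i}$. For $1\le i\le h$, the groups of $\T_2$ at height $i$ are the blocks of length $B_i$. The singletons are at height $0$.

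\subsubsection*{Weight function}
Use~\eqref{eq:w} with $\nu_0(x)=\frac1{4k}\sum_{f\in F}(1+|x-f|)^{-2}$. The total mass is below $1$, because $\sum_{j\ge1}j^{-2}<2$.

\subsubsection*{Cost analysis}
Tile $\mathbb Z^2$ by the squares $\{aB_i+1,\dots,(a+1)B_i\}\times\{bB_i+1,\dots,(b+1)B_i\}$, called \emph{$i$-cells}. Access $t$ is \emph{$i$-warm} if
\begin{enumerate}
\item[(a)] its $i$-cell contains an earlier access, or
\item[(b)] $t<B_i$ and $|x_t-f|<B_i$ for some $f\in F$.
\end{enumerate}
Otherwise it is \emph{$i$-cold}. Let $N_i$ be the number of $i$-cold accesses.

\begin{lemma}\label{lem:cold}
$N_i\le4\sum_t\min(1,d_t/B_i)$.
\end{lemma}

\begin{proof}
Shift the tiling by a uniformly random vector in $\{0,\dots,B_i-1\}^2$. Call a link \emph{cut} if its ends lie in different shifted cells. The link of access $t$ is cut with probability at most $\min(1,d_t/B_i)$.

Consider a shifted cell that contains an $i$-cold access. By~(b) it contains no point $(f,0)$ with $f\in F$. Its earliest point is therefore an access, and the link of that access is cut. The shifted cell meets at most four $i$-cells, and by~(a) each of these holds at most one $i$-cold access. So $N_i$ is at most four times the number of cut links. Take expectations.
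\end{proof}

\begin{proposition}\label{prop:links}
$\sgab(\T_2,X)=O\bigl(m\log\log n+m\log k+\sum_t\log d_t\bigr)$.
\end{proposition}

\begin{proof}
Fix $t$. Let $i\ge1$ be least such that $t$ is $i$-warm or $i=h$, and let $g$ be the group of height $i$ that contains $x_t$. By~\eqref{eq:deg}, the edges from $g$ down to $x_t$ cost at most $\sum_{j=1}^{i}\log(3B_j)=O(2^i)$.

If $g$ is not the root, then $t$ is $i$-warm, so some $s<t$ satisfies $t-s<B_i$ and $\nu_s(g)\ge1/(4kB_i^2)$: take the earlier access in case~(a), and $s=0$ in case~(b). By Lemma~\ref{lem:telescope}, the edges above $g$ cost $O(h+\log k+2^i)$.

Access $t$ thus contributes $O(h+\log k+2^i)$, including the unit charge for each edge. Moreover, either $i=1$ or $t$ is $(i-1)$-cold. Hence
\[
\sgab(\T_2,X)=O\Bigl(mh+m\log k+\sum_{i=1}^h2^iN_i\Bigr).
\]
By Lemma~\ref{lem:cold}, it remains to check that $\sum_{i\ge1}2^i\min(1,d/B_i)=O(1+\log d)$ for $d\ge1$. The terms with $B_i\le d^2$ have $2^i\le2\log d$, so they sum to at most $4\log d$. The other terms sum to at most $\sum_{i\ge1}2^i/\sqrt{B_i}=O(1)$.
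\end{proof}

\subsection{Finishing the proof of item 2}\label{sec:finish}

Fix an optimal finger strategy, and let $F$ be its set of starting positions. Suppose the finger that serves $x_t$ walks a path of $\ell_t$ nodes and was last used at time $t-a_t$, where $a_t=t$ for its first use. Leaf depths differ by at most one, so the subtree under the top node of this path has height at most $\ell_t$ and at most $2^{\ell_t}$ leaves. Therefore
\[
d_t\le a_t+2^{\ell_t}-1\le a_t2^{\ell_t}.
\]
The numbers $a_t$ of any one finger sum to at most $m$, so $\sum_ta_t\le km$. By concavity, $\sum_t\log a_t\le m\log k$. Thus $\sum_t\log d_t\le\FF^k(X)+m\log k$, and Proposition~\ref{prop:links} gives item~2.

\section{Unified bound, with and without a time window}\label{sec:ub}

Apply Proposition~\ref{prop:links} with the one-element set $F=\{x_1\}$, so that its term $m\log k$ vanishes. Then $d_1=1$, and $d_t\le t-s+|x_t-x_s|$ for all $1\le s<t$. Hence $\sum_t\log d_t\le\UB(X)$, which gives item~3. Item~4 follows because $\UB(X)\le\UB^k(X)$ for every window size $k$. This completes the proof of Theorem~\ref{thm:main}.\qed

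\section{Simulation Theorem}\label{sec:sim}

This section proves Theorem~\ref{thm:sim}. It uses one published result.

\begin{lemma}[Access lemma~{\cite[Lemma~1]{ST85}}]\label{lem:access}
Give the nodes of a BST positive weights of total $W$. Let $\sigma(v)$ be the total weight in the subtree of $v$, and let $\Phi=\sum_v\log\sigma(v)$. When $v$ is splayed, the number of rotations plus the change in $\Phi$ is at most $3\log(W/\sigma(v))+1$, with $\sigma(v)$ taken before the splay.
\end{lemma}

\subsection{The algorithm}

The \emph{separators} of a non-leaf group $p$ are the largest keys of its children, the rightmost child excepted. Every key $x<n$ is a separator of exactly one group, namely the lowest one that contains $x$ and $x+1$. Store the separators of $p$ in a BST $S_p$. The $\deg(p)$ empty slots of $S_p$ correspond, in order, to the children of $p$. Hanging each child's tree in its slot, recursively, gives a BST on $p\setminus\{\max p\}$. Placing the key $n$ above the tree of the root group gives a BST on $[n]$. A rotation in any $S_p$ is a rotation in this BST.

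To serve $x_t$, go through the groups $g\in\T(x_t)$ from the top down. With $p$ the parent of $g$, do the following.
\begin{enumerate}
\item If $t$ is the first visit to $p$ or ends a switch at $p$, splay within $S_p$ each of the at most two separators adjacent to the slot of $g$.
\item Walk from the root of $S_p$ to the slot of $g$.
\end{enumerate}

The separators adjacent to a slot are ancestors of it, and one of them is its parent. The key $x_t$ is either $n$ or a separator adjacent to one of the visited slots, so it is touched. A splay leaves the former root at depth at most $2$. Hence after step~1, and until the next switch at $p$, the path in $S_p$ to the slot of $g$ has at most three nodes. The access therefore costs $O(|\T(x_t)|)$, plus $O(1)$ per rotation.

\subsection{Counting rotations}

Fix any admissible family; the algorithm does not depend on it. Fix $p$ with $\deg(p)\ge2$. Let $t_1<\dots<t_N$ be the times at which step~1 is carried out in $S_p$, and let $g_j$ be the child visited at time $t_j$. Abbreviate $w_j=w_{t_j}$, $W_j=W_{t_j}(p)$ and $c_j=c_{t_j}(g_j)$.

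At time $t_j$, give each separator the sum of the weights $w_j$ of its two adjacent children. The total is at most $2W_j$. By Lemma~\ref{lem:access}, each splay at time $t_j$ has amortized cost at most $3c_j+4$.

After these splays, if $j<N$, replace $w_j$ by $w_{j+1}$. By local boundedness, no child other than $g_j$ gains weight. So $\sigma$ can grow only at the at most three nodes above the slot of $g_j$. At each of them it goes from at least $w_j(g_j)$ to at most $2W_{j+1}$. Since $g_{j+1}\ne g_j$,
\[
W_{j+1}=2^{c_{j+1}}w_{j+1}(g_{j+1})\le2^{c_{j+1}}w_j(g_{j+1})\le2^{c_{j+1}}W_j=2^{c_j+c_{j+1}}w_j(g_j).
\]
Thus the change of weights raises $\Phi$ by at most $3(1+c_j+c_{j+1})$.

Every $\sigma(v)$ stays in $[n^{-C},2n^{C+1}]$, so the first and last values of $\Phi$ differ by $O(|S_p|\log n)$. The number of rotations in $S_p$ is therefore $O\bigl(\sum_j(1+c_j)+|S_p|\log n\bigr)$. Sum over $p$, using $\sum_p|S_p|=n-1$, and take the infimum over admissible families. This gives the bound $O(\sgab(\T,X)+n\log n)$. The second claim of Theorem~\ref{thm:sim} follows from $\sgab(\T,X)\ge m$, and the third by averaging over $\T$.\qed

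\begin{remark}\label{rem:unit}
Theorem~\ref{thm:sim} needs the unit charge per edge, even for bounded weights and with an extra $O(m)$ allowed. Let $n$ be a power of two and let $\T$ be the complete binary tree. Set $w_t(g)=n$ if the last visit to the parent of $g$ before time $t$ and the first one from time $t$ on both enter $g$. Set $w_t(g)=1$ otherwise. This family is admissible. A traversed edge costs $1$ at a first visit or a switch, and $\log(1+1/n)$ otherwise.

Draw the $x_t$ independently and uniformly from $\{1,2,4,\dots,n\}$. Switches occur only at the groups $[2^i]$, and each switch at $[2^i]$ involves an access to $2^i$. So there are at most $2m$ switches, and the edge costs sum to $O(m+n)$. But every online BST has expected cost $\Omega(m\log\log n)$ on this input, since any $\log n+1$ nodes of a binary tree have average depth $\Omega(\log\log n)$.
\end{remark}

\end{document}
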